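\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the Kelly--Trotter product conjecture\\
for posets of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Wang recently showed that a product of two finite posets of
dimension three has dimension at least four, as Kelly and Trotter had
conjectured. Their proof rests on the classification of
\(3\)-irreducible posets and on a computer search. We give a short,
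self-contained proof that needs neither. A poset of dimension at least
three contains a closed walk whose opposite points are incomparable.
Two such walks span a torus in the product, and a comparison of two
winding numbers rules out an order embedding into \(\R^3\). The same
argument gives the sharp lower bound \(r+2\) for a product of \(r\)
posets of dimension at least three.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
order dimension; Cartesian product; implication classes; winding number.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 06A07; Secondary 55M20.

\section{Introduction}\label{sec:introduction}

The dimension of a product \(P\times Q\) of finite posets lies between
\(\max\{\dim P,\dim Q\}\) and \(\dim P+\dim Q\). According to a
conjecture of Kelly and Trotter~\cite{KellyTrotter1982}, it is always
close to the upper end:
\begin{equation}\label{eq:product-conjecture}
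  \dim(P\times Q)\geq\dim P+\dim Q-2.
\end{equation}
The first nontrivial case is \(\dim P=\dim Q=3\). Dong and Wang proved
\eqref{eq:product-conjecture} in this case~\cite{DongWang2026a}, and
later found counterexamples in which one factor has dimension at least
eight~\cite{DongWang2026b}.

The case of dimension three was settled in several steps.
Reuter~\cite{Reuter1989} treated \(P=Q\). Felsner, M\"utze, and
Wittmann~\cite{OrderGridsProducts} passed to \(3\)-irreducible factors,
which had been classified by Kelly~\cite{Kelly1977} and by Trotter and
Moore~\cite{TrotterMoore1976}. They obtained the bound when both factors
are crowns and when neither is. Here the crown \(C_k\), \(k\geq3\), is
the poset of vertices and edges of a \(k\)-cycle. They also showed that
every finite poset \(X\) satisfies
\begin{equation}\label{eq:crown-upper}
  \dim(X\times C_k)\leq\max\{3,\dim X+1\}.
\end{equation}
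Dong and Wang~\cite{DongWang2026a} dealt with the products having
exactly one crown factor by showing that certain graphs of critical
pairs are not \(3\)-colorable. This took coloring arguments for six
infinite families and a computer search for ten further posets. We know
of no other proof of the full result.

In this paper we prove it by a single argument that applies to all
factors.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}\quad
\textit{Any two finite posets \(P\) and \(Q\) of dimension at least
three satisfy}
\[
  \dim(P\times Q)\geq4.
\]

The idea is as follows. By the classical characterization of dimension
two, each factor contains a closed walk, moving along comparabilities,
whose opposite points are incomparable. The product of the two walks is
a torus. An order embedding of \(P\times Q\) into \(\R^3\) extends to a
continuous map on this torus, and points that are opposite in either
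coordinate have incomparable images. These images therefore remain
distinct after projection to the plane along \((1,1,1)\). An argument of
Hopf~\cite{Hopf1944} shows that no map from the torus to the plane has
this property.

The characterization of dimension two and Hopf's argument are old, and
we include short proofs of both in Section~\ref{sec:preliminaries}.
Turning a realizer of size \(d\) into a map to \(\R^{d-1}\) is also a
known idea, familiar from work on incidence posets of graphs and
simplicial complexes
\cite{BabaiDuffus1981,Schnyder1989,OssonaDeMendez1999}. Our contribution
is to bring these tools together by means of the torus constructed in
Section~\ref{sec:walks}. Apart from the basic properties of the winding
number of a closed plane curve, the proof of Theorem~\ref{thm:main}
uses no outside result. Section~\ref{sec:main-results} contains this
proof and its extension to any number of factors.

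\section{Preliminaries}\label{sec:preliminaries}

We consider only finite posets. Elements \(x\) and \(y\) are
\emph{comparable} if \(x\leq y\) or \(y\leq x\), so that equal elements
are comparable. Otherwise we write \(x\parallel y\). Products of posets,
and also \(\R^d\), are ordered coordinatewise. A \emph{realizer} of
\(P\) is a nonempty family of linear extensions whose intersection is
the order of \(P\), and \(\dim P\) is the minimum size of such a
family~\cite{DushnikMiller1941}. If \(\dim P\leq d\), then recording the
positions of each element in \(d\) linear extensions that realize \(P\)
gives an \emph{order embedding} \(\varphi:P\to\R^d\), that is, a map with
\[
  x\leq y\quad\Longleftrightarrow\quad\varphi(x)\leq\varphi(y).
\]

Let \(\Inc(P)\) be the set of ordered pairs \((x,y)\) with
\(x\parallel y\). Two members of \(\Inc(P)\) are \emph{adjacent} if they
agree in one position and their entries in the other position are
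comparable. The connected components of the resulting graph are the
\emph{implication classes}, or simply \emph{classes}. If \(K\) is a
class, then so is \(K^{-1}=\{(y,x):(x,y)\in K\}\).

Our first lemma combines a theorem of Dushnik and
Miller~\cite{DushnikMiller1941} with the characterization of
comparability graphs by Ghouila-Houri~\cite{GhouilaHouri1962} and by
Gilmore and Hoffman~\cite{GilmoreHoffman1964}. The proof below uses the
lexicographic method of Hell and Huang~\cite{HellHuang1995}, and the
claim in it is a form of the triangle
lemma~\cite[Chapter~5]{Golumbic1980}.

\begin{lemma}\label{lem:swap}
If \(\dim P\geq3\), then some class contains both a pair \((x,y)\) and
its reverse \((y,x)\).
\end{lemma}

\begin{proof}
Suppose that \(K\neq K^{-1}\) for every class \(K\). Number the elements
of \(P\). From each set \(\{K,K^{-1}\}\) choose one class, in such a way
that the lowest-numbered element occurring in the chosen class is the
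first entry of one of its pairs. Write \(x\to y\) if \((x,y)\) lies in a
chosen class. Whenever \(x\parallel y\), exactly one of \(x\to y\) and
\(y\to x\) holds. Call a triple \((a,b,c)\) \emph{cyclic} if
\(a\to b\to c\to a\).

\medskip
\noindent\textbf{Claim.}
If \((a,b,c)\) is cyclic and \((a',b')\) lies in the class of \((a,b)\),
then \((a',b',c)\) is cyclic.

\smallskip
We may assume that \((a',b')\) is adjacent to \((a,b)\). Let \(b'=b\)
and let \(a'\) be comparable with \(a\); the other case is symmetric.
Then \(a'\to b\). If \(a'\) were comparable with \(c\), then \((c,b)\)
would lie in the class of \((a',b)\), contrary to \(b\to c\). So
\(a'\parallel c\), and \((c,a')\) lies in the class of \((c,a)\). Hence
\(c\to a'\), as claimed.

\medskip
Suppose that a cyclic triple exists, and take one, \((a,b,c)\), in which
\(a\) is the lowest-numbered element occurring in any cyclic triple. Let
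\(K\) be the class of \((c,a)\), which is a chosen class. By the claim
applied to \((c,a,b)\), the triple \((x,y,b)\) is cyclic for every
\((x,y)\in K\). Thus \(a\) is the lowest-numbered element occurring in
\(K\), and so \(K\) contains a pair \((a,y)\). Then \((a,y,b)\) is
cyclic, which gives \(b\to a\), a contradiction. Hence there is no
cyclic triple.

The relations \(<\) and \(\to\) together form a tournament on \(P\). A
directed triangle \(x,y,z\) in it must use an arc of \(<\), say \(x<y\).
By transitivity of \(<\), its other arcs are \(y\to z\) and \(z\to x\).
This is impossible, because \((y,z)\) and \((x,z)\) are adjacent. The
tournament is therefore a linear extension of \(P\). The same reasoning
applies with \(\to\) reversed. The two linear extensions disagree on
every incomparable pair, so \(\dim P\leq2\).
\end{proof}

The second lemma is a version for rectangles of a theorem of
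Hopf~\cite{Hopf1944}, and the proof is his; see
also~\cite{MalyutinShirokov2022}.

\begin{lemma}\label{lem:hopf}
Let \(B=[-m,m]\times[-n,n]\) with \(m,n>0\), and let \(f:\R^2\to\R^2\)
be a continuous map whose first coordinate attains a maximum. Then
\(f(s)=f(t)\) for some \(s,t\in\R^2\) with \(s-t\in\partial B\).
\end{lemma}

\begin{proof}
Let the maximum be attained at \(z\). For \(0\leq\lambda\leq1/2\),
define a closed curve by
\begin{equation}\label{eq:homotopy}
  g_\lambda(v)=f\bigl(z+(1-\lambda)v\bigr)-f(z-\lambda v),
  \qquad v\in\partial B.
\end{equation}
The two arguments of \(f\) differ by \(v\). If the lemma fails, then all
these curves avoid the origin, so \(g_0\) and \(g_{1/2}\) have the same
winding number about it.

The first coordinate of \(g_0(v)=f(z+v)-f(z)\) is never positive, so
\(g_0\) has winding number zero. On the other hand,
\(g_{1/2}(-v)=-g_{1/2}(v)\). As \(v\) runs along half of \(\partial B\),
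from a point to its negative, the polar angle of \(g_{1/2}(v)\)
therefore changes by an odd multiple of \(\pi\). It changes by the same
amount along the other half. Thus \(g_{1/2}\) has odd winding number, a
contradiction.
\end{proof}

\section{A torus in \texorpdfstring{\(P\times Q\)}{P x Q}}
\label{sec:walks}

An \emph{antipodal walk} of \emph{half-period} \(m\geq1\) in a poset is
a sequence \((x_i)_{i\in\Z}\) of elements such that, for every \(i\),
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]
\item \(x_{i+2m}=x_i\);
\item \(x_i\) and \(x_{i+1}\) are comparable;
\item each of \(x_i,x_{i+1}\) is incomparable with each of
\(x_{i+m},x_{i+m+1}\).
\end{enumerate}
Elements may repeat within a period. For example, walking around the
Hasse diagram of \(C_k\) gives an antipodal walk of half-period \(k\).

\begin{lemma}\label{lem:walk}
Every poset of dimension at least three has an antipodal walk.
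\end{lemma}

\begin{proof}
Lemma~\ref{lem:swap} gives a sequence of incomparable pairs
\[
  (a_0,b_0),\ (a_1,b_1),\ \ldots,\ (a_m,b_m)=(b_0,a_0),
\]
each adjacent to the next. Let \((x_i)\) repeat the list
\(a_0,\ldots,a_{m-1},b_0,\ldots,b_{m-1}\) periodically. For each \(i\),
the sets \(\{x_i,x_{i+1}\}\) and \(\{x_{i+m},x_{i+m+1}\}\) are, in some
order, \(\{a_j,a_{j+1}\}\) and \(\{b_j,b_{j+1}\}\) for some
\(0\leq j<m\). By adjacency, one of these sets is a singleton and the
other is a chain. This gives (ii), and (iii) follows from
\(a_j\parallel b_j\) and \(a_{j+1}\parallel b_{j+1}\).
\end{proof}

We treat a map on the torus as a doubly periodic map on the plane.

\begin{proposition}\label{prop:torus}
Let \(P\) and \(Q\) have antipodal walks \((x_i)\) and \((y_j)\) of
half-periods \(m\) and \(n\), and put \(B=[-m,m]\times[-n,n]\). If
\(\dim(P\times Q)\leq d\), then there is a continuous map
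\(F:\R^2\to\R^d\), periodic in each variable, such that
\[
  F(s)\parallel F(t)\qquad\text{whenever } s-t\in\partial B.
\]
\end{proposition}

\begin{proof}
Take an order embedding \(\varphi:P\times Q\to\R^d\). Put
\(F(i,j)=\varphi(x_i,y_j)\) for \(i,j\in\Z\), and extend \(F\) to each
unit square \(S_{i,j}=[i,i+1]\times[j,j+1]\) by bilinear interpolation.
Then \(F\) is continuous, and by (i) it is periodic in each variable.

By (ii), the set \(\{x_i,x_{i+1}\}\times\{y_j,y_{j+1}\}\) is a product
of two chains, so it has a least element \(\ell_{i,j}\) and a greatest
element \(u_{i,j}\). Every value of \(F\) on \(S_{i,j}\) is a convex
combination of its values at the four corners. Hence
\begin{equation}\label{eq:sandwich}
  \varphi(\ell_{i,j})\leq F(s)\leq\varphi(u_{i,j})
  \qquad\text{for } s\in S_{i,j}.
\end{equation}

Suppose that \(s-t\in\partial B\) and that \(F(s)\) and \(F(t)\) are
comparable. By symmetry, we may assume that \(F(s)\leq F(t)\) and that
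the first coordinates of \(s\) and \(t\) differ by \(\pm m\). Then
\(s\in S_{i,j}\) and \(t\in S_{i\pm m,j'}\) for some integers
\(i,j,j'\). By \eqref{eq:sandwich},
\[
  \varphi(\ell_{i,j})\leq F(s)\leq F(t)\leq\varphi(u_{i\pm m,j'}),
\]
and so \(\ell_{i,j}\leq u_{i\pm m,j'}=u_{i+m,j'}\) in \(P\times Q\).
Comparing \(P\)-coordinates, we find that one of \(x_i,x_{i+1}\) is less
than or equal to one of \(x_{i+m},x_{i+m+1}\). This contradicts (iii).
\end{proof}

\section{Proofs of the main results}\label{sec:main-results}

\begin{theorem}\label{thm:main}
Any two finite posets \(P\) and \(Q\) of dimension at least three
satisfy
\[
  \dim(P\times Q)\geq4.
\]
\end{theorem}

\begin{proof}
Suppose that \(\dim(P\times Q)\leq3\). By Lemma~\ref{lem:walk}, both
factors have antipodal walks. Let \(B\) and \(F=(F_1,F_2,F_3)\) be given
by Proposition~\ref{prop:torus}, and put
\[
  f=(F_1-F_3,\ F_2-F_3).
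\]
Since \(f\) is continuous and periodic in each variable, its first
coordinate attains a maximum. Lemma~\ref{lem:hopf} gives points \(s,t\)
with \(s-t\in\partial B\) and \(f(s)=f(t)\). Then \(F(s)-F(t)\) is a
real multiple of \((1,1,1)\). Hence \(F(s)\) and \(F(t)\) are
comparable, contrary to Proposition~\ref{prop:torus}.
\end{proof}

The formula of Dong and Wang for a product with a crown follows just as
in~\cite{DongWang2026a}.

\begin{corollary}\label{cor:crown}
If \(\dim P=3\) and \(k\geq3\), then \(\dim(C_k\times P)=4\).
\end{corollary}

\begin{proof}
Crowns have dimension three~\cite{TrotterCrown1974}, so the lower bound
is Theorem~\ref{thm:main}. The upper bound is \eqref{eq:crown-upper}.
\end{proof}

For more than two factors, we replace the winding number by Borsuk's
theorem~\cite{Borsuk1933}: if \(B\subseteq\R^r\) is a full-dimensional
box centered at the origin, then no continuous map
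\(g:\partial B\to\R^r\setminus\{0\}\) with \(g(-v)=-g(v)\) is homotopic
in \(\R^r\setminus\{0\}\) to a constant map.

\begin{theorem}\label{thm:many}
If \(r\geq2\) and \(P_1,\ldots,P_r\) are finite posets of dimension at
least three, then
\[
  \dim(P_1\times\cdots\times P_r)\geq r+2.
\]
Equality holds when every factor is a crown.
\end{theorem}

\begin{proof}
Suppose that the product has an order embedding \(\varphi\) into
\(\R^{r+1}\). Take an antipodal walk \((x^k_i)_{i\in\Z}\) of half-period
\(m_k\) in each \(P_k\), and put \(B=\prod_{k=1}^r[-m_k,m_k]\). Define
\(F(i_1,\ldots,i_r)=\varphi(x^1_{i_1},\ldots,x^r_{i_r})\) on \(\Z^r\),
and interpolate multilinearly on each unit cube. The corners of a cube
correspond to a product of \(r\) chains, which has a least and a
greatest element. The proof of Proposition~\ref{prop:torus} therefore
shows that \(F(s)\parallel F(t)\) whenever \(s-t\in\partial B\). For
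such \(s\) and \(t\), the periodic map
\[
  f=(F_1-F_{r+1},\ldots,F_r-F_{r+1})
\]
satisfies \(f(s)\neq f(t)\).

Let \(z\) maximize the first coordinate of \(f\). Then
\eqref{eq:homotopy} is a homotopy in \(\R^r\setminus\{0\}\) between
\(g_0\) and the odd map \(g_{1/2}\). The first coordinate of \(g_0\) is
never positive, so the straight-line homotopy from \(g_0\) to the
constant \((-1,0,\ldots,0)\) avoids the origin. This contradicts
Borsuk's theorem. For crowns, the matching upper bound follows from
\eqref{eq:crown-upper} by induction on \(r\).
\end{proof}

\end{document}
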